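\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\K}{\mathrm{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\trans}{\mathrm{T}}
\newcommand{\CutP}{\mathrm{CUT}^\square}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\bC}{\beta_{\mathrm C}}
\newcommand{\bQ}{\beta_{\mathrm Q}}
\newcommand{\bV}{\beta_{\mathrm V}}
\newcommand{\ev}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Tsirelson--Grothendieck theorem for the cut polytope \\
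  of a complete multipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The inequalities valid for the cut polytope of a complete $k$-partite graph
  are the $k$-party Bell inequalities built from two-body correlators.
  For $k=2$, Tsirelson proved that their quantum violation is at most
  Grothendieck's constant.
  For general $k$ his method gives a bound of order $\log k$ and cannot give
  a better one.
  We prove that the violation is at most $5$, whatever the number of parties,
  the number of settings and the dimension of the quantum systems.
  Equivalently, the one- and two-body correlators of any quantum state have a
  local hidden variable model after they are scaled by $1/5$.
  The proof measures a random fifth of the parties so as to bound the
  covariance of all observables of the others at once, and then applies
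  Gaussian rounding.
  No constant bound holds if three-body correlators are admitted, or for
  commuting observables on a general graph.
  We also show that for permutation-invariant inequalities in the limit of
  many parties the best constant is exactly $\pi/2$.
\end{abstract}

\section{Introduction}

\paragraph*{Cut polytope and Bell inequalities.}
Suppose that each of $k$ parties can perform one of several measurements with
outcomes $\pm1$. Take the measurements as nodes, and join two nodes when they
belong to different parties. This gives a complete $k$-partite graph $G$.
The two-body correlators allowed by local hidden variables form an affine copy
of the cut polytope $\CutP(G)$~\cite{DL}. The inequalities valid for
$\CutP(G)$ are therefore Bell inequalities, and its facets are the tight ones.

Avis, Imai and Ito~\cite{AII} showed by triangular elimination that every
non-triangle facet of the cut polytope of a complete graph gives facets for
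complete $k$-partite graphs, and they pointed to $k$-party games as an
application. Two-body Bell inequalities have since become a standard way to
detect Bell correlations in many-body systems, where correlators of high order
are hard to measure~\cite{Tura,Schmied}. Their usefulness depends on how
strongly quantum mechanics can violate them. For an inequality written without
a constant term, the natural measure is the ratio of the quantum bound to the
classical bound. Its reciprocal is the visibility at which white noise
destroys the violation. Chen, Hu and Tura~\cite{CHT} recently optimized this
ratio over certain permutation-invariant families.

\paragraph*{Size of quantum violations.}
For two parties, Tsirelson~\cite{Tsi} proved that the supremum of the ratio is
Grothendieck's constant $K_G$, which is less than $1.783$~\cite{Kri}.
For three parties with three-body correlators the ratio is
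unbounded~\cite{PWPVJ}, although it is bounded for several classes of
states~\cite{BBLV}.

Between these two cases lies that of many parties and two-body correlators.
Replacing observables by vectors, as Tsirelson did, bounds the ratio by the
Grothendieck constant of the graph $G$. Alon, Makarychev, Makarychev and
Naor~\cite{AMMN} proved that this constant is $\Theta(\log k)$; see
also~\cite{CW}. To our knowledge, $O(\log k)$ is the best previous bound that
is independent of the dimension and of the number of settings.
Constant bounds follow from approximation by product states when the local
dimension is fixed. For example, Lieb's method gives $9$ for traceless
observables on qubits~\cite{Lieb,BGKT}.

\paragraph*{Our results.}
We prove that the ratio is at most $5$ for every inequality valid for the cut
polytope of any complete multipartite graph (Theorem~\ref{thm:main}).
One-body terms may be included. So, up to an absolute constant, two-body
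correlators of arbitrarily many parties resist noise no better than those of
two parties. For measurements with $q$ outcomes the bound is $20q^2$
(Corollary~\ref{cor:noise}).

The theorem has no analogue in two neighbouring settings. With three-body
correlators the ratio can be of order $\sqrt k$ already for two settings per
party (Proposition~\ref{prop:three}). On general graphs, with observables
required to commute along edges only, the two-body ratio is unbounded
(Proposition~\ref{prop:general}).

For permutation-invariant inequalities, which are the ones used in the
many-body experiments, we find the exact constant in the limit of many
parties. It is $\pi/2$ (Theorem~\ref{thm:sym}).

The proof of Theorem~\ref{thm:main} draws on several known ideas.
Conditioning on a random set of variables in order to weaken correlations is
the classical pinning lemma~\cite{Mon,BRS}. Brand\~ao and Harrow~\cite{BH}
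applied it to quantum states, with a loss that depends on the dimension.
Kempe et al.~\cite{KKMTV} used agreement with a third party to force nearly
classical behaviour, with a loss that depends on the number of settings.
We need a form of pinning with neither loss (Theorem~\ref{thm:pin}).
We obtain it by iterating the pretty good measurement~\cite{HW,BK} along a
tree and using the second moment calculation of Kesten and Stigum~\cite{KS}.
Propagation of information on quantum trees is studied in~\cite{YM,FC}, and a
different iteration of the pretty good measurement is used for shadow
tomography in~\cite{JHL}. The last step adapts Krivine's
rounding~\cite{Kri}.

\paragraph*{Organization of the paper.}
Section~\ref{sect:prelim} fixes notation and lists the results we quote.
Section~\ref{sect:main} states and proves the main theorem and shows that its
assumptions are needed. Section~\ref{sect:sym} treats permutation-invariant
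inequalities, and Section~\ref{sect:concl} closes with some questions.

\section{Preliminaries} \label{sect:prelim}

\subsection{Cut polytope and quantum correlations}

It is convenient to move the barycentre of the cut polytope to the origin by
the substitution $y_{uv}=1-2x_{uv}$.

\begin{definition}[Centred cut polytope]
  For a graph $G=(V,E)$, let $\Cl(G)\subseteq\RR^E$ be the convex hull of the
  vectors $(s_us_v)_{uv\in E}$ with $s\in\{\pm1\}^V$.
\end{definition}

Since $\Cl(G)$ is convex and contains the origin,
$\alpha\Cl(G)+\alpha'\Cl(G)\subseteq\alpha''\Cl(G)$ whenever
$\alpha,\alpha'\ge0$ and $\alpha+\alpha'\le\alpha''$.
If $s$ is a random vector in $[-1,1]^V$, then
$(\EE s_us_v)_{uv\in E}\in\Cl(G)$, because each $s_u$ can be rounded
independently to a sign with mean $s_u$.

Hilbert spaces are finite-dimensional throughout. For a state $\rho$ we write
$\ev{X}=\Tr\rho X$. An operator on one tensor factor is identified with its
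extension by the identity.

\begin{definition}[Quantum correlations]
  Let $G=(V,E)$ be the complete $k$-partite graph with parts $V_1,\dots,V_k$.
  A \emph{quantum model} consists of a state on $H_1\otimes\dots\otimes H_k$
  and, for each $u\in V_i$, a Hermitian operator $A_u$ on $H_i$ with
  $\|A_u\|\le1$. The set $\Qu(G)$ is the closure of the set of vectors
  $(\ev{A_uA_v})_{uv\in E}$ over all quantum models.
\end{definition}

The closure also contains the correlations of infinite-dimensional tensor
product models, by truncation. One-body correlators are included by passing to
the suspension $\nabla G$, which is complete $(k+1)$-partite. Its new node
carries the identity operator, and classically the sign $+1$.

For $a\in\RR^E$, let $\bC(a)$ and $\bQ(a)$ be the maxima of $a^\trans y$ over
$\Cl(G)$ and $\Qu(G)$. If $a\ne0$ then $\bC(a)>0$, and we call
$\bQ(a)/\bC(a)$ the \emph{violation} of the inequality
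$a^\trans y\le\bC(a)$. It is also the ratio of entangled to classical bias in
the $k$-player game in which the referee picks an edge $uv$ with probability
proportional to $|a_{uv}|$, questions the owners of $u$ and $v$, and accepts
if the product of their answers is $\sgn a_{uv}$.

\subsection{Vector bounds}

Let $\bV(a)$ be the maximum of $\sum_{uv\in E}a_{uv}\,\xi_u\cdot\xi_v$ over
real unit vectors $\xi_u$. Then $\bC\le\bQ\le\bV$. For $k=2$ we have
$\bQ=\bV$, by the following construction.

\begin{proposition}[\cite{Tsi}] \label{prop:tsi}
  For every $d$ there is a linear map $\gamma$ from $\RR^d$ to traceless
  Hermitian matrices with $\gamma(\xi)^2=|\xi|^2I$. In the standard maximally
  entangled state,
  $\ev{\gamma(\xi)\otimes\gamma(\eta)^\trans}=\xi\cdot\eta$.
\end{proposition}

\begin{theorem}[\cite{AMMN}] \label{thm:ammn}
  For a complete $k$-partite graph with $k\ge2$ nonempty parts, in particular
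  for $\K_k$, the supremum of $\bV(a)/\bC(a)$ is $\Theta(\log k)$.
\end{theorem}

\begin{theorem}[Grothendieck; see \cite{AN}] \label{thm:little}
  For every $\varepsilon>0$ there are a nonzero positive semidefinite matrix
  $P$ and unit vectors $\xi_u$ with
  $\sum_{u,v}P_{uv}\,\xi_u\cdot\xi_v\ge(\pi/2-\varepsilon)
   \max_{s\in\{\pm1\}^m}s^\trans Ps$, where $m$ is the order of $P$.
\end{theorem}

\begin{example}
  Splitting the parties at random into two groups and applying Tsirelson's
  theorem gives $\bQ(a)\le K_G(\bC(a)+\bC(-a))$. So a constant bound is easy
  if the classical bound is taken in absolute value. This does not bound the
  violation, because $\bC(-a)$ can be much larger than $\bC(a)$. For odd $k$,
  the hypermetric facet $-\sum_{u<v}y_{uv}\le(k-1)/2$ of $\Cl(\K_k)$ has
  $\bC(-a)=k\,\bC(a)$.
\end{example}

\subsection{Measurements and matrices}

A \emph{measurement} is a finite family of positive semidefinite operators
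$M_z$ with sum $I$. If it is performed on some tensor factors, the outcome $z$
has probability $p_z=\ev{M_z}$. For an operator $Y$ on the remaining factors
and $p_z>0$, we put
\[
  \ev{Y}_z=\ev{M_zY}/p_z,\qquad \Var_z(Y)=\ev{Y^2}_z-\ev{Y}_z^2 .
\]
Note that $\EE\ev{Y}_z=\ev{Y}$. On a tensor power of one space, $Y^{(j)}$
denotes $Y$ acting on factor $j$.

We write $A\preceq B$ if $B-A$ is positive semidefinite. The entrywise product
is $A\circ B$, and $A^{\circ j}$ is the $j$th entrywise power. By the Schur
product theorem, $0\preceq A\preceq B$ and $0\preceq A'\preceq B'$ imply
$0\preceq A\circ A'\preceq B\circ B'$. Finally, jointly Gaussian standard
variables $g,g'$ with correlation $t$ satisfy
\begin{equation}
  \EE[\sgn g\,\sgn g']=\tfrac2\pi\arcsin t. \label{eq:arcsin}
\end{equation}

\section{Quantum violation for complete multipartite graphs}
  \label{sect:main}

\subsection{The main theorem}

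\begin{theorem} \label{thm:main}
  For every complete multipartite graph $G$,
  \[
    \Cl(G)\subseteq\Qu(G)\subseteq5\,\Cl(G).
  \]
  Equivalently, $\bQ(a)\le5\,\bC(a)$ for every $a$.
\end{theorem}

The first inclusion holds because shared randomness is a quantum model.
The second applies in particular to all the facets for complete $k$-partite
graphs constructed in~\cite{AII}. Before proving it, we restate it in terms of
noise and extend it to more outcomes.

\begin{corollary} \label{cor:noise}
  Let any number of parties share a state, and let each setting $u$ be a
  measurement $(P_u^a)_{a=1}^q$ of the party that owns $u$.
  Put $\nu=1/5$ if $q=2$, and $\nu=1/(20q^2)$ otherwise.
  Then there are jointly distributed outcomes $(o_u)_{u\in V}$ such that, for
  all settings $u,v$ of different parties,
  \[
    \Pr[o_u=a]=\nu\ev{P_u^a}+\frac{1-\nu}q,\qquad
    \Pr[o_u=a,\ o_v=b]=\nu\ev{P_u^aP_v^b}+\frac{1-\nu}{q^2}.
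  \]
\end{corollary}

\begin{proof}
  For $q=2$, apply Theorem~\ref{thm:main} to the suspension with
  $A_u=P_u^1-P_u^2$.

  In general, apply it to the suspension with one node for each operator
  $A_{u,a}=P_u^a-I/q$. This gives random signs with
  $\EE s_{u,a}=\ev{A_{u,a}}/5$ and
  $\EE s_{u,a}s_{v,b}=\ev{A_{u,a}A_{v,b}}/5$.
  Let $\tau$ be an independent sign with mean $1/(2q)$, and put
  $\theta_{u,a}=\frac{\tau}{2q}\bigl(s_{u,a}-\frac1q\sum_bs_{u,b}\bigr)$.
  Then $|\theta_{u,a}|\le1/q$ and $\sum_a\theta_{u,a}=0$.
  Since $\sum_aA_{u,a}=0$, we have $\EE\theta_{u,a}=\nu\ev{A_{u,a}}$ and
  $\EE\theta_{u,a}\theta_{v,b}=\nu\ev{A_{u,a}A_{v,b}}$.
  Given $\theta$, choose the $o_u$ independently with
  $\Pr[o_u=a]=1/q+\theta_{u,a}$. Expanding gives the two formulas.
\end{proof}

We prove Theorem~\ref{thm:main} in two steps. First we measure some of the
parties. The conditional means of the other observables are classical random
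variables, and we show that the remaining covariance matrix is dominated by a
constant times a block diagonal matrix. Then we show that a covariance matrix
with this property can be rounded to signs with constant loss.

\subsection{Conditioning on a random set of parties}

The first step is the following theorem. Its point is that the measurements
are chosen before the operators $Y_i$, and that the constant does not depend
on the dimension.

\begin{theorem} \label{thm:pin}
  Let $\rho$ be a state on $H_1\otimes\dots\otimes H_k$, and let $r\ge2$ be an
  integer. For each $S\subseteq\{1,\dots,k\}$ there is a measurement on the
  parties in $S$ with the following property. Choose $S$ by including each
  party independently with probability $1/(r+1)$, and let $z$ be the outcome
  of the corresponding measurement. Then for all Hermitian operators $Y_i$ on
  $H_i$,
  \[
    \EE\Var_{S,z}\Bigl(\sum_{i\notin S}Y_i\Bigr)
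    \le\frac{r(2r-1)}{r-1}\sum_{i=1}^k\ev{Y_i^2}.
  \]
\end{theorem}

We derive it from a lemma on symmetric states.

\begin{lemma} \label{lem:sym}
  Let $r\ge2$, and let $\rho$ be a permutation-invariant state on
  $H^{\otimes(r+1)}$, with factors numbered $0,\dots,r$. There is a
  measurement on factor $0$ such that every Hermitian operator $Y$ on $H$
  satisfies
  \begin{equation}
    \ev{Y^{(1)}Y^{(2)}}-\EE\ev{Y^{(1)}}_z^2
    \le\frac{2r}{r-1}\Bigl(\ev{(Y^{(1)})^2}-\ev{Y^{(1)}Y^{(2)}}\Bigr).
    \label{eq:sym}
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\sigma$ be the reduced state of one factor. Compressing $Y$ to the
  support of $\sigma$ leaves the left side of (\ref{eq:sym}) unchanged and
  does not increase the right side. So we may assume that $\sigma$ is
  invertible.

  \emph{The correlation operator.}
  For an operator $W$ on factors $1,\dots,r$, define an operator on $H$ by
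  \[
    \Psi(W)=\sigma^{-1/2}\,\Tr_{1,\dots,r}[\rho(I\otimes W)]\,\sigma^{-1/2}.
  \]
  The map $\Psi$ preserves positive semidefiniteness and $\Psi(I)=I$. Hence it
  takes measurements to measurements; the image is the pretty good
  measurement for the states left on factor $0$. On the real space of
  Hermitian operators on $H$ we use the inner product
  $(X,Y)=\Tr(\sigma^{1/2}X\sigma^{1/2}Y)$, familiar from quantum maximal
  correlation~\cite{Bei}. It satisfies
  \begin{equation}
    (X,\Psi(W))=\ev{X\otimes W},\qquad (I,Y)=\Tr\sigma Y,\qquad
    (Y,Y)\le\Tr\sigma Y^2, \label{eq:kms}
  \end{equation}
  where the inequality is Cauchy--Schwarz for the trace.

  Put $R(Y)=\Psi(Y^{(j)})$, which is the same for all $j\in\{1,\dots,r\}$.
  By (\ref{eq:kms}) and symmetry, $(X,RY)=\ev{X^{(i)}Y^{(j)}}$ for all
  $i\ne j$, so $R$ is self-adjoint. It preserves order and fixes $I$, so it
  does not increase the operator norm. Thus $R$ has an orthonormal basis of
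  eigenvectors $Y_\alpha$ with eigenvalues $\lambda_\alpha\in[-1,1]$.
  Let $\Lambda=\{\alpha\mid\lambda_\alpha>1/\sqrt r\}$, and define
  \[
    \phi(\lambda)=\frac{\lambda(r\lambda^2-1)}{r-1}
    \quad\text{for }\lambda>1/\sqrt r,\qquad
    \phi(\lambda)=0\quad\text{otherwise}.
  \]

  \emph{The iteration.}
  We construct measurements $M^t$ on $H$, for $t=0,1,\dots$, and real
  functions $f^t_\alpha$ of their outcomes such that
  \begin{equation}
    \sum_zf^t_\alpha(z)M^t_z=Y_\alpha\qquad(\alpha\in\Lambda).
    \label{eq:unbiased}
  \end{equation}
  For $M^0$ take any measurement whose elements span the Hermitian operators,
  so that suitable $f^0_\alpha$ exist. Then set
  \[
    M^{t+1}_{z_1,\dots,z_r}=\Psi(M^t_{z_1}\otimes\dots\otimes M^t_{z_r}),
    \qquad
    f^{t+1}_\alpha(z_1,\dots,z_r)
    =\frac1{r\lambda_\alpha}\sum_{j=1}^rf^t_\alpha(z_j).
  \]
  Equation (\ref{eq:unbiased}) is preserved, because its left side at time
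  $t+1$ equals
  $(r\lambda_\alpha)^{-1}\sum_j\Psi(Y_\alpha^{(j)})=Y_\alpha$.

  For $\alpha,\alpha'\in\Lambda$, let
  $v^t_{\alpha\alpha'}=\sum_z\Tr(\sigma M^t_z)f^t_\alpha(z)f^t_{\alpha'}(z)$.
  By (\ref{eq:kms}) with $X=I$, the outcome of $M^{t+1}$ on $\sigma$ is
  distributed as the outcomes of $M^t$ performed on each of the factors
  $1,\dots,r$ of $\rho$. Expand $f^{t+1}_\alpha f^{t+1}_{\alpha'}$ as a double
  sum over $j,j'$. Each of the $r$ terms with $j=j'$ has mean
  $v^t_{\alpha\alpha'}$. By (\ref{eq:unbiased}), each of the $r(r-1)$ other
  terms has mean
  $(Y_\alpha,RY_{\alpha'})=\lambda_\alpha\delta_{\alpha\alpha'}$. Therefore
  \[
    v^{t+1}_{\alpha\alpha'}
    =\frac{v^t_{\alpha\alpha'}+(r-1)\lambda_\alpha\delta_{\alpha\alpha'}}
          {r\lambda_\alpha\lambda_{\alpha'}}.
  \]
  Since $r\lambda_\alpha\lambda_{\alpha'}>1$, this recursion converges from
  any starting value:
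  \begin{equation}
    \lim_{t\to\infty}v^t_{\alpha\alpha'}
    =\delta_{\alpha\alpha'}\frac{(r-1)\lambda_\alpha}{r\lambda_\alpha^2-1}
    =\delta_{\alpha\alpha'}\frac{\lambda_\alpha^2}{\phi(\lambda_\alpha)}.
    \label{eq:limit}
  \end{equation}

  Let $Y=\sum_\alpha y_\alpha Y_\alpha$, and put
  $e(Y)=\sum_\alpha y_\alpha^2\phi(\lambda_\alpha)$. Perform $M^t$ on factor
  $0$, and consider
  $f=\sum_{\alpha\in\Lambda}y_\alpha\phi(\lambda_\alpha)
     \lambda_\alpha^{-1}f^t_\alpha$.
  By (\ref{eq:unbiased}), $\EE[f(z)\ev{Y^{(1)}}_z]=e(Y)$.
  By (\ref{eq:limit}), $\EE f(z)^2\to e(Y)$. From
  $\ev{Y^{(1)}}_z^2\ge2f(z)\ev{Y^{(1)}}_z-f(z)^2$ we conclude that
  \begin{equation}
    \liminf_{t\to\infty}\EE\ev{Y^{(1)}}_z^2\ge e(Y)
    \quad\text{for every }Y. \label{eq:liminf}
  \end{equation}

  \emph{Passing to the limit.}
  Write the nonzero elements of a measurement as $M_z=p_zP_z$, where $P_z$
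  lies in the compact set $\mathcal P=\{P\succeq0\mid\Tr\sigma P=1\}$.
  Then $\EE\ev{Y^{(1)}}_z^2=\sum_zp_z(P_z,RY)^2$ is a linear function of
  $\sum_zp_zP_z\otimes P_z$. The pairs
  $(\sum_zp_zP_z,\ \sum_zp_zP_z\otimes P_z)$ arising from measurements are
  exactly the points with first coordinate $I$ in the convex hull of
  $\{(P,P\otimes P)\mid P\in\mathcal P\}$. They form a compact set.
  A limit point of the pairs arising from the $M^t$ therefore gives a single
  measurement with $\EE\ev{Y^{(1)}}_z^2\ge e(Y)$ for every $Y$, by
  (\ref{eq:liminf}).

  Finally, $\lambda-\phi(\lambda)\le\frac{2r}{r-1}(1-\lambda)$ on $[-1,1]$.
  Indeed, for $\lambda>1/\sqrt r$ the left side equals
  $\frac r{r-1}\lambda(1+\lambda)(1-\lambda)$. For $\lambda\le1/\sqrt r$ the
  right side is at least $2\sqrt r/(\sqrt r+1)>1$. So the left side of
  (\ref{eq:sym}) is at most
  \[
    \sum_\alpha y_\alpha^2\bigl(\lambda_\alpha-\phi(\lambda_\alpha)\bigr)
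    \le\frac{2r}{r-1}\bigl((Y,Y)-(Y,RY)\bigr),
  \]
  and the inequality in (\ref{eq:kms}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
  For $S\subseteq\{1,\dots,k\}$ let $H_S=\bigotimes_{i\in S}H_i$, with
  $H_\emptyset=\mathbb C$, and let $H=\bigoplus_SH_S$.
  Colour the parties independently and uniformly with $0,\dots,r$, and let
  $S_0,\dots,S_r$ be the colour classes. For each colouring, regard $\rho$ as
  a state on $H_{S_0}\otimes\dots\otimes H_{S_r}\subseteq H^{\otimes(r+1)}$.
  The average $\omega$ of these states is permutation invariant.
  Let $(M_z)$ be the measurement given by Lemma~\ref{lem:sym} for $\omega$.
  The diagonal blocks of the $M_z$ on $H_S$ form a measurement on the parties
  in $S$, and this is the one we assign to $S$.

  Given the $Y_i$, let $Y$ act on each summand $H_S$ as $\sum_{i\in S}Y_i$.
  With expectations taken in $\omega$, put
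  \[
    g=\ev{(Y^{(1)})^2},\qquad h=\ev{Y^{(1)}Y^{(2)}},\qquad
    e=\EE\ev{Y^{(1)}}_z^2 .
  \]
  For $U=Y^{(1)}+\dots+Y^{(r)}$, symmetry and (\ref{eq:sym}) give
  \[
    \EE\Var_z(U)=rg+r(r-1)h-r^2e=r(g-h)+r^2(h-e)
    \le\Bigl(r+\frac{2r^3}{r-1}\Bigr)(g-h).
  \]
  For a fixed colouring, $Y^{(1)}-Y^{(2)}$ acts as $\sum_i\epsilon_iY_i$,
  where $\epsilon_i$ is $1$ on $S_1$, $-1$ on $S_2$ and $0$ elsewhere.
  The $\epsilon_i$ are independent, with mean $0$ and variance $2/(r+1)$.
  Hence
  \[
    g-h=\tfrac12\ev{(Y^{(1)}-Y^{(2)})^2}=\frac1{r+1}\sum_i\Tr\rho Y_i^2 .
  \]
  Since $r+2r^3/(r-1)=(r+1)\,r(2r-1)/(r-1)$, the quantity $\EE\Var_z(U)$ obeys
  the asserted bound. For every colouring $U$ acts as
  $\sum_{i\notin S_0}Y_i$, and $M_z$ acts through its block on $H_{S_0}$.
  Conditioning on $S=S_0$ as well as on $z$ cannot increase the expected
  variance, so the theorem follows.
\end{proof}

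\subsection{Rounding}

Let $G=(V,E)$ be complete multipartite. For a matrix $\Gamma$ indexed by $V$,
let $\Gamma_0$ be its block diagonal part, obtained by setting to zero the
entries between different parts. If $\Gamma\succeq0$, then
$\Gamma_0\succeq0$.

\begin{lemma} \label{lem:round}
  Let $\Gamma$ and $D$ be real positive semidefinite matrices indexed by $V$,
  and let $L\ge1$ and $c>0$. Suppose that the following conditions hold.
  \begin{enumerate}[(i)]
  \item $D$ is block diagonal and its diagonal entries are at most $1$.
  \item $\Gamma_0\preceq D$ and $\Gamma\preceq LD$.
  \item $c+L(\sinh c-c)\le1$.
  \end{enumerate}
  Then $(\Gamma_{uv})_{uv\in E}\in\frac\pi{2c}\,\Cl(G)$.
\end{lemma}

\begin{proof}
  For $j\ge1$, the Schur product theorem gives
  $0\preceq\Gamma_0^{\circ j}\preceq D^{\circ j}$. Since $D$ is block
  diagonal, it also gives
  \[
    0\preceq\Gamma^{\circ j}\preceq L\,D\circ\Gamma^{\circ(j-1)}
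    =L\,D\circ\Gamma_0^{\circ(j-1)}\preceq L\,D^{\circ j}.
  \]
  Put $N=\Gamma-\Gamma_0$. Then
  $N^{\circ j}=\Gamma^{\circ j}-\Gamma_0^{\circ j}$, so
  $-D^{\circ j}\preceq N^{\circ j}\preceq LD^{\circ j}$. Hence the matrix
  \[
    T=\sum_{j\equiv1\ (\mathrm{mod}\ 4)}\frac{c^j}{j!}
        \bigl(D^{\circ j}+N^{\circ j}\bigr)
     +\sum_{j\equiv3\ (\mathrm{mod}\ 4)}\frac{c^j}{j!}
        \bigl(LD^{\circ j}-N^{\circ j}\bigr)
  \]
  is positive semidefinite. For $uv\in E$ we have $T_{uv}=\sin(c\Gamma_{uv})$,
  and by (i) and (iii) the diagonal entries of $T$ are at most $1$.
  Raise them to $1$, and let $g$ be a centred Gaussian vector with the
  resulting covariance matrix. Since $|c\Gamma_{uv}|\le c\le1<\pi/2$,
  equation (\ref{eq:arcsin}) gives
  $\EE[\sgn g_u\,\sgn g_v]=2c\Gamma_{uv}/\pi$ for $uv\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  As $\Cl(G)$ is closed, it suffices to treat the vector
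  $y=(\ev{A_uA_v})_{uv\in E}$ of a quantum model. Take $S$ and $z$ from
  Theorem~\ref{thm:pin} with $r=4$. Each party then lies outside $S$ with
  probability $4/5$, and the constant in that theorem is $28/3$.
  For $u\in V_i$, let $B_u=A_u$ if $i\notin S$ and $B_u=0$ if $i\in S$. Define
  \[
    \mu_u=\ev{B_u}_{S,z}\in[-1,1],\qquad
    \Gamma_{uv}=\tfrac54\,\EE\bigl[\re\ev{B_uB_v}_{S,z}-\mu_u\mu_v\bigr].
  \]
  Let $D_{uv}=\re\ev{A_uA_v}$ if $u$ and $v$ are in the same part, and
  $D_{uv}=0$ otherwise. Then $D\succeq0$ and condition (i) of
  Lemma~\ref{lem:round} holds.

  For $b\in\RR^V$, put $Y_i=\sum_{u\in V_i}b_uA_u$. Theorem~\ref{thm:pin}
  gives
  \[
    0\le b^\trans\Gamma b
    =\tfrac54\,\EE\Var_{S,z}\Bigl(\sum_{i\notin S}Y_i\Bigr)
    \le\tfrac{35}3\sum_i\ev{Y_i^2}=\tfrac{35}3\,b^\trans Db .
  \]
  For $u,v$ in the same part,
  $\EE\re\ev{B_uB_v}_{S,z}=\frac45D_{uv}$. Hence
  $\Gamma_0=D-\frac54(\EE\mu\mu^\trans)_0\preceq D$, and condition (ii) holds
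  with $L=35/3$. Condition (iii) holds with $c=0.59$, because
  $\sinh c-c<0.0349$.

  For $uv\in E$, the parties owning $u$ and $v$ both lie outside $S$ with
  probability $16/25$. Therefore
  \[
    \tfrac{16}{25}\,y_{uv}=\EE\mu_u\mu_v+\tfrac45\,\Gamma_{uv}.
  \]
  The vector $(\EE\mu_u\mu_v)_{uv\in E}$ lies in $\Cl(G)$, and
  $(\Gamma_{uv})_{uv\in E}$ lies in $(\pi/1.18)\,\Cl(G)$ by
  Lemma~\ref{lem:round}. Since
  \[
    \frac{25}{16}\Bigl(1+\frac45\cdot\frac\pi{1.18}\Bigr)<4.9,
  \]
  we obtain $y\in5\,\Cl(G)$.
\end{proof}

\subsection{Necessity of the assumptions}

Theorem~\ref{thm:main} concerns two-body correlators on complete multipartite
graphs. We show that neither restriction can be dropped. In the first
proposition, the violation is again the ratio of the quantum maximum to the
classical maximum of an expression without constant term.

\begin{proposition} \label{prop:three}
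  For every $n\ge1$ there is a Bell inequality for $n+2$ parties, with at most
  two settings per party and correlators of at most three parties, whose
  violation is at least $(\sqrt2-1)\sqrt n/2$.
\end{proposition}

\begin{proof}
  Let $B=s_1s_2+s_1s_2'+s_1's_2-s_1's_2'\in\{\pm2\}$ be the CHSH expression of
  the first two parties. Give each of the other $n$ parties one setting, and
  let $x$ be the average of their $n$ signs. Put
  \[
    F=x(B-2)-2\sqrt n\,x^2(1-x)+2/\sqrt n .
  \]
  After squares of signs are replaced by $1$, this is a linear combination of
  correlators of at most three parties. Its constant term is its mean under
  uniformly random signs, which is $0$. If $x\ge0$, then $F\le2/\sqrt n$.
  If $x<0$, then $F\le4|x|-2\sqrt n\,x^2+2/\sqrt n\le4/\sqrt n$.
  On the other hand, let the last $n$ parties always answer $+1$ and let the
  first two attain $\ev B=2\sqrt2$. Then $\ev F\ge2\sqrt2-2$.
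\end{proof}

For an arbitrary graph, one can define $\bQ$ using Hermitian contractions on a
single space which are required to commute along edges only. This is the
setting of quantum contextuality.

\begin{proposition} \label{prop:general}
  With this definition, $\bQ(a)/\bC(a)$ is unbounded, even over graphs which
  are the join of two disjoint unions of cliques.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:ammn}, there are a symmetric $n\times n$ matrix $W$ with
  zero diagonal and unit vectors $\xi_u$ for which
  $b'=\sum_{u,v}W_{uv}\,\xi_u\cdot\xi_v$ is an arbitrarily large multiple of
  $b=\max_{f\in[-1,1]^n}f^\trans Wf>0$. (The maximum is attained at a vertex
  of the cube, since the diagonal is zero.)
  Write $W+\lambda I=J^\trans J$ with $\lambda>0$ and $J$ square, and let
  $\theta=\max_i\sum_u|J_{iu}|$. For $f,g\in[-1,1]^n$,
  \[
    \Phi(f,g)=2\theta\,g^\trans Jf-\theta^2|g|^2-\lambda|f|^2
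    \le|Jf|^2-\lambda|f|^2\le b.
  \]
  Replace each $f_u$ and each $g_i$ by the average of the signs on its own
  clique of $t$ nodes, and join every $f$-clique to every $g$-clique.
  Expanding the squares gives $\Phi=a^\trans y-n(\theta^2+\lambda)/t$ for a
  vector $a$ on the edges of this graph. So
  $\bC(a)\le b+n(\theta^2+\lambda)/t$.

  Let $\eta_i=\theta^{-1}\sum_uJ_{iu}\xi_u$, so that $|\eta_i|\le1$.
  Using Proposition~\ref{prop:tsi}, put $\gamma(\xi_u)\otimes I$ on every node
  of the clique of $f_u$, and $I\otimes\gamma(\eta_i)^\trans$ on every node of
  the clique of $g_i$. Adjacent operators commute, and in the maximally
  entangled state
  \[
    a^\trans y=2\theta^2\sum_i|\eta_i|^2
      -\Bigl(1-\frac1t\Bigr)\Bigl(\theta^2\sum_i|\eta_i|^2+\lambda n\Bigr)
    \ge\theta^2\sum_i|\eta_i|^2-\lambda n=b'.
  \]
  For large $t$ the ratio is therefore at least $b'/(2b)$.
\end{proof}

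\section{Permutation-invariant inequalities} \label{sect:sym}

We now let $k$ parties have $m$ settings each, and write $s_i\in\{\pm1\}^m$
for the signs of party $i$. The permutation-invariant expressions with one-
and two-body terms are
\begin{equation}
  F=\frac1k\sum_ih^\trans s_i+\frac1{k(k-1)}\sum_{i\ne j}s_i^\trans Ws_j,
  \label{eq:F}
\end{equation}
where $h\in\RR^m$ and $W$ is a symmetric matrix. Let $\kappa(k,m)$ be the
supremum of their violations. The coefficients may depend on $k$.

\begin{theorem} \label{thm:sym}
  For every $m$ we have $\limsup_{k\to\infty}\kappa(k,m)\le\pi/2$. Moreover,
  \[
    \lim_{m\to\infty}\liminf_{k\to\infty}\kappa(k,m)=\pi/2 .
  \]
\end{theorem}

The upper bound needs a version of Gaussian rounding with prescribed means.

\begin{lemma} \label{lem:mean}
  Let $x\in[-1,1]^m$, and let $\Gamma\succeq0$ satisfy
  $\Gamma_{uu}\le1-x_u^2$ for all $u$. There is a random vector
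  $s\in\{\pm1\}^m$ with mean $\sqrt{2/\pi}\,x$ and covariance matrix
  $\Gamma'\succeq(2/\pi)\Gamma$.
\end{lemma}

\begin{proof}
  Let $\psi(\theta)=\int_0^\theta e^{-t^2/2}\,dt$. Since
  $\psi(\infty)=\sqrt{\pi/2}>1$, we can choose $\theta_u$ with
  $\psi(\theta_u)=x_u$. For $\theta\ge0$ we have
  $\psi(\theta)\ge\theta e^{-\theta^2/2}$, so the derivative of $\psi^2$ is at
  least $2\theta e^{-\theta^2}$. Hence $\psi(\theta)^2\ge1-e^{-\theta^2}$ for
  all real $\theta$, and $\Gamma_{uu}\le e^{-\theta_u^2}$.

  Let $g$ be a centred Gaussian vector with covariance $\Gamma$. Choose
  independent centred Gaussians $g'_u$ so that $e^{\theta_u^2/2}g_u+g'_u$ has
  variance $1$, and put $s_u=\sgn(e^{\theta_u^2/2}g_u+g'_u+\theta_u)$.
  Then $\EE s_u=\sqrt{2/\pi}\,x_u$, and Gaussian integration by parts gives
  $\EE s_ug_v=\sqrt{2/\pi}\,\Gamma_{uv}$. Thus $\Gamma'-(2/\pi)\Gamma$ is the
  covariance matrix of $s-\sqrt{2/\pi}\,g$.
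\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
  We first prove the upper bound. Fix $m$ and $0<\varepsilon\le1/3$. Implied
  constants depend only on these, and $k$ is large. Scale (\ref{eq:F}) so that
  its classical maximum is $1$.

  \emph{Classical strategies.}
  Let $v\in\RR^m$ be a unit vector and $\tau$ a uniformly random sign. If all
  parties independently round $\tau v$ to signs, the mean of $F$ is
  $v^\trans Wv$. Hence $W\preceq I$, that is,
  \begin{equation}
    \Tr WZ\le\Tr Z\qquad\text{for all }Z\succeq0. \label{eq:Wpos}
  \end{equation}

  Next let $\nu$ be a distribution on $\{\pm1\}^m$ with mean $y$ and
  covariance matrix $\Gamma'$. Divide $[0,k)$ into intervals of lengths
  $k\nu(s)$, choose $\zeta$ uniformly in $[0,1)$, and give party $i$ the
  vector $s$ whose interval contains $\zeta+i-1$. The number of parties
  receiving $s$ has mean $k\nu(s)$ and differs from it by at most $1$.
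  So $\bar s=\frac1k\sum_is_i$ has mean $y$ and $\bar s-y=O(1/k)$. It follows
  that
  \[
    \EE\,\frac1{k(k-1)}\sum_{i\ne j}s_is_j^\trans
    =\frac{k\,\EE\bar s\bar s^\trans-\Gamma'-yy^\trans}{k-1}
    =yy^\trans-\frac{\Gamma'}{k-1}+O(k^{-2}),
  \]
  and therefore
  \begin{equation}
    h^\trans y+y^\trans Wy-\frac{\Tr W\Gamma'}{k-1}\le1+O(\|W\|/k^2).
    \label{eq:classical}
  \end{equation}

  We claim that $\|W\|=O(k)$, so that the error in (\ref{eq:classical}) is
  $O(1/k)$. If $\|W\|>1$, then $W$ has a unit eigenvector $v$ with eigenvalue
  $-\|W\|$. Let $\nu$ be the distribution of the rounding of $\tau v$.
  Then $y=0$, and $\Gamma'-vv^\trans$ is positive semidefinite with trace at
  most $m$. Now (\ref{eq:Wpos}) and (\ref{eq:classical}) give
  $(\|W\|-m)/(k-1)\le1+O(\|W\|/k^2)$, which proves the claim.

  \emph{Quantum strategies.}
  Consider any quantum model. Assign the $k$ systems to the parties by a
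  random permutation, and tell each party which system it received.
  This preserves the value of $F$. So we may assume that the state is
  permutation invariant and that all parties use the same operators
  $A_1,\dots,A_m$.

  Let $b=\lfloor\varepsilon k\rfloor$ and $k'=k-b$. Apply
  Lemma~\ref{lem:sym} with $r=2$ to three blocks of $b$ parties, and measure
  the first block. Given the outcome $z$, the state of the other $k'$ parties
  is permutation invariant. For two of these parties $i\ne j$, define
  \[
    x_u=\ev{A_u^{(i)}}_z,\quad
    \Gamma_{uv}=\re\ev{A_u^{(i)}A_v^{(i)}}_z-x_ux_v,\quad
    \Delta_{uv}=\ev{A_u^{(i)}A_v^{(j)}}_z-x_ux_v .
  \]
  The conditional covariance matrix of the sums $\sum_iA_u^{(i)}$ over the
  unmeasured parties is $k'\Gamma+k'(k'-1)\Delta$. Hence
  $Z=\EE[\Delta+\Gamma/(k'-1)]$ is positive semidefinite.
  Let $Y$ be the average of $A_u$ over a block. Then (\ref{eq:sym}) reads
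  \[
    \EE\Delta_{uu}
    \le\frac4b\bigl(\ev{(A_u^{(i)})^2}-\ev{A_u^{(i)}A_u^{(j)}}\bigr)
    \le\frac8b .
  \]
  So $\Tr Z=O(1/k)$, and by (\ref{eq:Wpos}),
  \begin{equation}
    \ev F=\EE\bigl[h^\trans x+x^\trans Wx+\Tr W\Delta\bigr]
    \le\EE\Bigl[h^\trans x+x^\trans Wx-\frac{\Tr W\Gamma}{k'-1}\Bigr]+O(1/k).
    \label{eq:quantum}
  \end{equation}

  \emph{Comparison.}
  Put $\vartheta=(k'-1)/(k-1)$ and $c=2\vartheta/\pi$. For each $z$, apply
  Lemma~\ref{lem:mean} to $\sqrt\vartheta\,x$ and $\Gamma$. We get a random
  vector $s$ with mean $\sqrt c\,x$ and covariance
  $\Gamma'\succeq(2/\pi)\Gamma$. By (\ref{eq:Wpos}),
  $\Tr W\Gamma'\le(2/\pi)\Tr W\Gamma+m$. Average (\ref{eq:classical}) for $s$
  and for $-s$ with weights $(1+\sqrt c)/2$ and $(1-\sqrt c)/2$.
  Since $(2/\pi)/(k-1)=c/(k'-1)$, the result is
  \[
    c\Bigl(h^\trans x+x^\trans Wx-\frac{\Tr W\Gamma}{k'-1}\Bigr)\le1+O(1/k).
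  \]
  Together with (\ref{eq:quantum}), this gives
  $\limsup_k\kappa(k,m)\le\pi/(2(1-\varepsilon))$. Letting $\varepsilon\to0$
  proves the upper bound.

  \emph{The lower bound.}
  Take $P$ and $\xi_u$ from Theorem~\ref{thm:little}, and let $h=0$ and
  $W=-P$. Classically,
  \[
    k(k-1)F=\sum_is_i^\trans Ps_i
      -\Bigl(\sum_is_i\Bigr)^{\trans}P\Bigl(\sum_is_i\Bigr)
    \le k\max_ss^\trans Ps .
  \]
  For a quantum model, form $\lfloor k/2\rfloor$ pairs of parties, each in the
  maximally entangled state. The members of a pair use $\gamma(\xi_u)$ and
  $-\gamma(\xi_u)^\trans$, and a leftover party uses the zero operator.
  Correlators between different pairs vanish because $\gamma$ is traceless.
  Hence
  $k(k-1)\ev F=2\lfloor k/2\rfloor\sum_{u,v}P_{uv}\,\xi_u\cdot\xi_v$.
  It follows that $\kappa(k,m)\ge(1-1/k)(\pi/2-\varepsilon)$ whenever $m$ is
  at least the order of $P$.
\end{proof}

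\section{Concluding remarks} \label{sect:concl}

The best constant in Theorem~\ref{thm:main} is at least $K_G$, by Tsirelson's
theorem, and our proof shows that it is less than $4.9$. We do not know its
value, or whether it exceeds $K_G$. The dependence on $q$ in
Corollary~\ref{cor:noise} comes from a simple reduction, and we do not claim
that it is optimal. Finally, Lemma~\ref{lem:sym} uses finite dimension in the
choice of the initial measurement and in the passage to the limit. We leave
open whether Theorem~\ref{thm:main} holds for commuting-operator models that
are not limits of tensor product models.

\end{document}
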